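\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sig}{\Sigma}
\begin{document}

\title{Real rational curves on geometrically ruled surfaces\\ and their blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On the ruled surfaces $\Sig_n$ with $n\ge2$, Welschinger's theorem does not apply to algebraic curves, and their signed count may depend on the point constraints. We show that, for curves of fixed degree over the base, the variation of this count is exponentially smaller than the count itself. Hence, for every $n$ and every degree over the base, all but finitely many ample linear systems on $\Sig_n$ contain real rational curves through any generic collection of real points of the appropriate size. In the logarithmic scale, there are as many real curves as complex ones. The result extends to blow-ups at any number of real points lying in distinct fibres. An example on a nonsingular toric surface shows that a restriction on the fibres is necessary.
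\end{abstract}

\section{Introduction}

Welschinger \cite{W} showed that real rational pseudo-holomorphic curves through given real points can be counted with signs so that the result does not depend on the points. Itenberg, Kharlamov and Shustin proved that this invariant is positive for toric Del Pezzo surfaces \cite{IKS1}, and that it is logarithmically equivalent to the number of complex curves \cite{IKS2}. Further Del Pezzo surfaces were treated in \cite{IKS4,Br}.

These results rely on the fact that the complex structure of a Del Pezzo surface behaves like a generic almost complex one. This fails in the presence of a rational curve of self-intersection at most $-2$. Accordingly, the following question was raised in \cite{IKS1}: {\it does a real rational curve pass through every generic collection of real points on a nonsingular toric surface, in particular on $\Sig_n$ with $n\ge2$}? For a single $(-2)$-curve there are real versions \cite{BP,IKS4} of the Abramovich--Bertram--Vakil formula \cite{AB,V}, and in certain situations there are relative invariants \cite{IKS5}. The complex counts on $\Sig_n$ and $\Sig_{n+2}$ are compared in \cite{BMa}. As far as we know, none of this work gives lower bounds on $\Sig_n$ valid for all generic real points.

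We give an affirmative answer for every $\Sig_n$ when the fibre degree is large, and we allow blow-ups as well. Let $E$ be a section of $\Sig_n$ with $E^2=-n$, let $F$ be a fibre, and put $B=E+nF$. Let $X$ be the blow-up of $\Sig_n$, $n\ge0$, at $k\ge0$ real points $q_1,\dots,q_k$ which lie in distinct fibres and outside $E$. Denote the exceptional curves by $E_1,\dots,E_k$. The assumption $q_i\notin E$ is no loss of generality, since an elementary transformation replaces a centre on $E$ by one outside $E$. No genericity of the $q_i$ is assumed, so $X$ may contain many curves of very negative self-intersection.

Fix integers $a\ge2$ and $0\le m_i\le a$, and for $b\ge 0$ put
$$D_b=aB+bF-\sum_i m_iE_i,\qquad r=c_1(X)\cdot D_b-1=(n+2)a+2b-\sum_i m_i-1 .$$
(For $a=1$ the interpolation problem is linear.) Let $N_b$ be the number of irreducible complex rational curves in $|D_b|$ through $r$ generic points. For a generic collection $\bp$ of $r$ real points, let $R_b(\bp)$ be the number of real curves among them, and let $W_b(\bp)$ be their number counted with Welschinger signs.

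\begin{theorem}\label{main}
There are positive constants $b_0$, $c$, $C$, depending only on $X$, $a$ and the $m_i$, with the following property. For every $b\ge b_0$ and every generic collection $\bp$ of $r$ real points of $X$,
$$c\,b^{1-a}a^{2b}\ \le\ W_b(\bp)\ \le\ R_b(\bp)\ \le\ N_b\ \le\ b^{C}a^{2b}.$$
In particular, a real rational curve from $|D_b|$ passes through $\bp$, and $\log R_b(\bp)/\log N_b\to1$ as $b\to\infty$, uniformly in $\bp$.
\end{theorem}

The number $W_b(\bp)$ is not an invariant in general (Section~\ref{two}). The reason behind Theorem~\ref{main} is that it is very close to one. Denote by $W_b$ and $GW_b$ the Welschinger and Gromov--Witten invariants of the symplectic manifold $X$ in the class $D_b$.

\begin{theorem}\label{almost}
For suitable constants $b_0,C$ as above, all $b\ge b_0$ and all generic $\bp$,
$$|W_b(\bp)-W_b|\ \le\ GW_b-N_b\ \le\ b^{C}(a-1)^{2b}.$$
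\end{theorem}

Taking $n=1$, we obtain information on the invariants of the plane blown up at an arbitrary number of points.

\begin{corollary}\label{plane}
Consider the plane blown up at $k+1$ real points, and fix $a\ge2$ and $0\le m_i\le a$. For large $d$, the Welschinger invariant of the class $dL-(d-a)E_0-\sum_{i=1}^k m_iE_i$, with all point constraints real, is positive. Its logarithm and that of the Gromov--Witten invariant are both equal to $2d\log a+O(\log d)$.
\end{corollary}

Theorem~\ref{main} does not extend to all surfaces with non-reduced fibres. Thus, if nef and big divisors are admitted, the question of \cite{IKS1} has a negative answer for general toric surfaces.

\begin{theorem}\label{neg}
There exist a nonsingular toric surface with a ruling of class $F$, and a nef and big divisor $D$ with $D\cdot F=2$, with the following property. For every $b\ge1$, exactly $2^{2b+2}$ rational curves from $|D+bF|$ pass through $2b+3$ generic points. For one nonempty open set of real configurations all these curves are real, and for another one none of them is real.
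\end{theorem}

Our answer to the question is only partial. The threshold $b_0$ is made explicit only for $\Sig_2$ (Section~\ref{two}). The method does not reach the multiples of a fixed ample divisor, so it also leaves open the conjecture of \cite{IKS3} on the blown-up plane.

\section{Approximate invariance of the Welschinger number}

By a {\it solution} through points $p_1,\dots,p_r$ we mean a holomorphic immersion $\C P^1\to X$ of class $D_b$, birational onto its image, with marked points mapped to $p_1,\dots,p_r$, considered up to reparametrization. The normal bundle of a solution has degree $r-1$. After twisting down by the marked points it becomes ${\cal O}(-1)$, which has no cohomology. Hence a solution persists, in a unique way, under small changes of the points and of the almost complex structure.

By generic smoothness of the evaluation map, an irreducible rational curve from $|D_b|$ through $r$ generic points is immersed and is nonsingular at these points. So there are exactly $N_b$ solutions through generic points, and at most $N_b$ through arbitrary distinct points.

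The {\it sign} of a real solution is $(-1)^s$, where $s$ is the number of solitary nodes of a generic real perturbation of the immersion. Equivalently, $s$ is the intersection number modulo $2$ of $\R X$ with one open half of $\C P^1\setminus\R P^1$. The sign is constant under small real deformations.

\medskip
{\bf A. A comparison inequality.}
Equip $X$ with a K\"ahler form which is anti-invariant under conjugation. We use two known facts.
\begin{itemize}
\item For a generic tame almost complex structure and generic points, there are exactly $GW_b$ solutions, since each is counted with the sign $+1$ (see \cite{HLS,MS}).
\item For a generic tame real almost complex structure and generic real points, the real rational curves of class $D_b$ through the points are immersed and finite in number, and the sum of their signs is $W_b$ (see \cite{W}; note that $\R X$ is connected).
\end{itemize}

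\begin{lemma}\label{compare}
Let $S$ be a conjugation invariant set of solutions through $r$ distinct real points of $X$. Let $W(S)$ be the sum of the signs of its real elements. Then
$$|W(S)-W_b|\le GW_b-|S|.$$
\end{lemma}

{\bf Proof.} Perturb the complex structure and the points to generic real data. The set $S$ deforms to a set $S'$ of the same cardinality. By uniqueness, this deformation commutes with conjugation, so $W(S')=W(S)$. Let $S''$ be the set of real solutions for the new data which are not in $S'$. Then $|W(S)-W_b|\le|S''|$. All elements of $S'\cup S''$ survive a further perturbation to generic, no longer real, data. Hence $|S'|+|S''|\le GW_b$. \hfill$\Box$

\medskip
The last step of this proof was used in \cite{IKS3} to bound Gromov--Witten invariants from below. We shall apply the lemma to a set $S$ which accounts for all of $GW_b$ except an exponentially small part.

\medskip
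{\bf B. Floor diagrams.}
We use a version of the marked floor diagrams of Brugall\'e and Mikhalkin \cite{BMi}, in which the blown-up points are treated as in \cite{Br}. A {\it diagram} consists of the following data.
\begin{itemize}
\item A set of $a$ elements of $\{1,\dots,r\}$, called {\it floors}.
\item For every other $e\in\{1,\dots,r\}$, an {\it elevator} labelled $e$, of one of two kinds. A {\it bounded} elevator has a weight $w_e\ge1$ and joins two floors $e^-<e<e^+$; it goes up from $e^-$ and down from $e^+$. An {\it end} has weight $1$ and is attached to one floor $f$; it goes up if $e>f$ and down if $e<f$.
\item For every $i=1,\dots,k$, a set $A_i$ of $m_i$ floors. Each floor in $A_i$ carries an additional downward end of weight $1$, labelled $q_i$.
\end{itemize}
The floors and the bounded elevators must form a tree. At each floor, the total weight going down must exceed the total weight going up by $n$. It follows that there are $b$ upward ends and $b+an$ downward ends.

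Let $\Phi_b$ be the sum of the numbers $\prod_e w_e^2$ over all diagrams. Let $\Phi_b^{odd}$ be the number of diagrams in which all weights are odd.

\begin{proposition}\label{glue}
For $b\ge1$ there are $r$ distinct real points of $X$ and a conjugation invariant set $S$ of solutions through them such that $|S|=\Phi_b$ and $W(S)=\Phi_b^{odd}$.
\end{proposition}

This is the usual gluing of floors; cf.\ \cite{BMi,Br}. Since we need it for points $q_i$ in arbitrary position, we give a proof in the Appendix.

\begin{lemma}\label{count}
There are positive constants $c,C$ such that, for large $b$,
$$c\,b^{1-a}a^{2b}\le\Phi_b^{odd}\le\Phi_b\le b^Ca^{2b}.$$
\end{lemma}

{\bf Proof.} There are $b^{O(1)}$ ways to choose the floors, the bounded elevators and the sets $A_i$, and at most $a^r$ ways to attach the ends. The weights are then determined, and they are $O(b)$. Since $r=2b+O(1)$, this gives the upper bound.

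For the lower bound put $b'=b+an-\sum m_i$. Let the first $b'$ labels be downward ends and the last $b$ labels upward ends. Let the remaining $2a-1$ labels be alternately floors and bounded elevators of weight $1$, forming a chain. Number the floors by $h=1,\dots,a$, choose any sets $A_i$, and let $\mu_h$ be the number of these sets containing the $h$-th floor.

Attach to the $h$-th floor $u_h$ of the last $b$ labels and $v_h$ of the first $b'$ labels. The result is a diagram provided that
$$v_h=u_h+n-\mu_h+\delta_{h,1}-\delta_{h,a}.$$
Choose the $u_h$ as equal as possible. Then $u_h$ and $v_h$ are $b/a+O(1)$, and Stirling's formula gives
\begin{equation}\label{multi}
\Phi_b^{odd}\ \ge\ \frac{b!}{\prod u_h!}\cdot\frac{b'!}{\prod v_h!}\ \ge\ c\,b^{1-a}a^{2b}.
\end{equation}
\hfill$\Box$

\medskip
{\bf C. The curves not seen by floor diagrams.}

\begin{proposition}\label{defect}
There is a constant $C$ such that $|GW_b-\Phi_b|\le b^C(a-1)^{2b}$ for large $b$.
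\end{proposition}

{\bf Proof.} The symplectic invariant $GW_b$ coincides with the algebraic one \cite{LT}. Deform $X$ to the normal cone of $E$, and repeat this $r+1$ times in all. We obtain a chain $Y_0\cup Y_1\cup\dots\cup Y_{r+1}$, where $Y_0=X$, the other components are copies of $\Sig_n$, and the section $E$ of $Y_{j-1}$ is glued to a section of class $B$ of $Y_j$. Put the $j$-th point constraint in $Y_j$, for $1\le j\le r$.

The degeneration formula \cite{Li} expresses $GW_b$ as a sum over trees. A vertex of such a tree stands for a connected relative invariant of genus zero of some $Y_j$. An edge stands for a matching pair of contact points with a double curve, and its weight is the order of contact. One half of each edge is {\it fixed}, that is, carries the class of a point of the double curve, and the other half is {\it free}. A tree contributes the product of the vertex invariants and of the edge weights, divided by the number of its automorphisms.

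For a vertex, let $\gamma$ be its class, $\alpha=\gamma\cdot F$ its degree over the base, $\ell$ its valency, and $\varphi\le\ell$ the number of its fixed half-edges. The numbers $\alpha$ add up to $a$. Call a vertex {\it horizontal} if $\alpha>0$ and {\it vertical} otherwise. A vertical vertex lies in one fibre, so it can carry at most one constraint on the position of this fibre. We list the vertices whose invariant can be nonzero.

\smallskip
{\it Vertices in $Y_1,\dots,Y_r$.} Let $\pi\in\{0,1\}$ be the number of point constraints at the vertex. The dimension condition is $2\alpha-1+\ell=\varphi+\pi$. It leaves three possibilities, whose invariants are well known (see \cite[Section~8]{V} and \cite{ArB,Bo}):
\begin{itemize}
\item a {\it floor}: $\alpha=\pi=1$, all half-edges are fixed, and the invariant is $1$;
\item an {\it unmarked cylinder}: a $w$-fold cover of a fibre with $\ell=2$, $\varphi=1$, $\pi=0$, and invariant $1/w$;
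\item a {\it marked cylinder}: the same cover with $\varphi=0$, $\pi=1$, and invariant $1$.
\end{itemize}

{\it Vertices in $Y_{r+1}$.} Write $\gamma=\alpha E+wF$, so that $w$ is the total order of contact. The dimension condition is $w+(2-n)\alpha-1+\ell=\varphi$. A vertical vertex is therefore a simple fibre with one fixed half-edge, and its invariant is $1$. For a horizontal vertex we get $w\le(n-2)\alpha+1$.

\smallskip
{\it Vertices in $Y_0$.} Put $M=-K_X-E=E+(n+2)F-\sum E_i$. The dimension condition is $M\cdot\gamma-1+\ell=\varphi$, and
$$M\cdot F=M\cdot E_i=1,\qquad M\cdot(F-E_i)=0 .$$
A vertical vertex whose class is a multiple of $F$ is again a simple fibre with one fixed half-edge and invariant $1$. Any other vertical vertex lies in a prescribed singular fibre, so $\varphi=0$. This forces $\ell=1$ and $\gamma=w(F-E_i)$. We call such a vertex an {\it exceptional cover}. Its invariant is $(-1)^{w-1}/w^2$, by the multiple cover formula \cite[Proposition~6.1]{GPS} for a curve meeting the divisor once.

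A horizontal vertex in $Y_0$ has an effective class with $M\cdot\gamma\le1$. Let $Z$ be an irreducible horizontal curve with $Z\cdot F\le a$. Then $0\le Z\cdot E_i\le a$ and $Z\cdot E\ge-n$. Hence $M\cdot Z=Z\cdot E+O(1)$ is bounded below, and an upper bound on $M\cdot Z$ leaves finitely many possibilities for the class of $Z$. Consequently
$$\gamma=\gamma'+\sum_i t_i(F-E_i),\qquad t_i\ge0,$$
where $\gamma'$ belongs to a finite set independent of $b$. The sum of $\gamma\cdot E_i$ over all vertices in $Y_0$ is $m_i$. There are at most $a$ horizontal vertices, and the vertical ones contribute non-negative terms to this sum. So the $t_i$, and the total degree of the exceptional covers, are bounded independently of $b$.

We conclude that {\it the horizontal vertices in $Y_0\cup Y_{r+1}$ belong to a finite list independent of $b$}. In particular, their valencies and their invariants are bounded.

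\smallskip
Now replace each maximal chain of cylinders, possibly empty, by a single edge of weight $w$. If both extreme half-edges are fixed, the chain contains exactly one marked cylinder and contributes $w^2$. If exactly one of them is fixed, it contains no marked cylinder and contributes $w$. They cannot both be free.

Consider first the trees with no horizontal vertex in $Y_0\cup Y_{r+1}$. Such a tree has $a$ floors. Its chains between floors are bounded elevators, and its chains from floors to simple fibres are ends. A chain from a floor to an exceptional cover of degree $w$ contributes, together with the cover, $(-1)^{w-1}/w$. Fix a floor and an index $i$. The rest of the tree depends on the covers of $F-E_i$ attached to this floor only through their total degree. Taking automorphisms into account, the generating function of these covers is, as in \cite{GPS},
$$\exp\Big(\sum_{w\ge1}\frac{(-1)^{w-1}}{w}z^w\Big)=1+z .$$
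So we may assume that the floor carries either no such cover or a single cover of degree one. The floors of the second kind form a set $A_i$ with $m_i$ elements. Therefore these trees contribute exactly $\Phi_b$.

Every other tree has at most $a-1$ floors. All but a bounded number of its $r$ point constraints lie on chains joining a floor to a simple fibre, and such a chain is determined by its point and its floor. Removing these chains leaves a tree of bounded size with weights $O(b)$, for which there are $b^{O(1)}$ possibilities, including the positions of its point constraints. Thus there are at most $b^{O(1)}(a-1)^r$ such trees. Each contributes at most $b^{O(1)}$ in absolute value. \hfill$\Box$

\medskip
{\bf D. Proof of Theorems~\ref{main} and~\ref{almost}.}
Proposition~\ref{glue} gives $N_b\ge\Phi_b$. Apply Lemma~\ref{compare} first to the set of all solutions through a generic real $\bp$, and then to the set $S$ of Proposition~\ref{glue}. We obtain
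\begin{equation}\label{key}
|W_b(\bp)-W_b|\le GW_b-N_b\le GW_b-\Phi_b,\qquad |\Phi_b^{odd}-W_b|\le GW_b-\Phi_b .
\end{equation}
Together with Proposition~\ref{defect}, the first chain of inequalities proves Theorem~\ref{almost}. Furthermore,
\begin{equation}\label{lower}
W_b(\bp)\ \ge\ \Phi_b^{odd}-2(GW_b-\Phi_b).
\end{equation}
By Lemma~\ref{count} and Proposition~\ref{defect}, the ratio $(GW_b-\Phi_b)/\Phi_b^{odd}$ tends to zero. This proves the lower bound of Theorem~\ref{main}. The upper bound follows from $N_b\le GW_b\le2\Phi_b$ for large $b$.

Finally, (\ref{key}) shows that $W_b/\Phi_b^{odd}\to1$. The invariants in Corollary~\ref{plane} do not depend on the position of the blown-up points, so the corollary is the case $n=1$, $d=a+b$. \hfill$\Box$

\section{Absence of real curves on a toric surface with non-reduced fibres}

{\bf Proof of Theorem~\ref{neg}.} The trapezoid with vertices $(0,0)$, $(b+2,0)$, $(b+1,2)$, $(1,2)$ has inner normals $(0,\pm1)$ and $(\pm2,-1)$, and it has $2b+4$ integer points on its boundary. Take a nonsingular projective toric surface whose fan contains these four rays. The trapezoid defines a nef and big divisor $D+bF$, where $F$ is a fibre of the coordinate $x$ and $D$ corresponds to $b=0$.

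Let $Z\in|D+bF|$ be an irreducible rational curve. It meets each of the two toric divisors with rays $(\pm2,-1)$ once, and it misses those with rays other than the four above. On the normalization of $Z$, the function $x$ therefore has one double zero and one double pole. In a coordinate $t$, unique up to sign, we have
$$x=t^2,\qquad y=\frac{P(t)}{t\,Q(t)},\qquad \deg P\le b+2,\quad \deg Q\le b .$$
Let $(x_j,y_j)$ be $2b+3$ generic points. Once the square roots $t_j$ of the $x_j$ are chosen, passing through these points is a generic rational interpolation problem with $2b+3$ linear equations in $2b+4$ homogeneous unknowns. It has exactly one solution. Dividing by $t\mapsto-t$, we get $2^{2b+2}$ curves.

If the points are real and all $x_j$ have the same sign, then the $t_j$ are all real or all purely imaginary, and every solution is real. Conversely, on a real curve the zero and the pole of $x$ are real, so $x=\pm t^2$ for a real coordinate $t$. Hence no real curve passes through the points if the $x_j$ take both signs. \hfill$\Box$

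\section{A remark on the surface $\Sig_2$}\label{two}

The number $W_b(\bp)$ does depend on $\bp$; cf.\ \cite{BP,IKS5}. Take $X=\Sig_2$, $a=2$ and $b=0$. The curves from $|2B|$ through seven generic real points form a pencil with eight real base points. After blowing these up, the real part of the surface has Euler characteristic $-8$. The singular members of the pencil are the rational curves being counted and one curve $E\cup Z$, where $Z\in|B+2F|$ is the section through the seven points. The real part of $E\cup Z$ has Euler characteristic $-2$ if the two points of $E\cap Z$ are real, and $0$ otherwise. Both cases occur, and they give $W_0(\bp)=6$ and $W_0(\bp)=8$.

On this surface the threshold in the existence statement is easy to estimate.

\begin{proposition}
If $a\ge2$ and $b\ge50a^2\log(2a)$, then a real rational curve from $|aB+bF|$ passes through any $4a+2b-1$ generic real points of $\Sig_2$.
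\end{proposition}

{\bf Proof.} Write $N(a,b)$ for the number $N_b$ on $\Sig_2$. It equals $\Phi_b$ by \cite{BMi}. The Abramovich--Bertram formula \cite{AB} states that
$$GW_b=N(a,b)+\sum_{j=1}^{a-1}\binom{b+2j}{j}N(a-j,b+2j).$$
All the terms involve the same number $r=4a+2b-1$ of points.

For a diagram with $a'$ floors, there are at most $r^{2a'-1}$ choices of labels for the floors and bounded elevators, at most $r^{2a'-2}$ ways to attach these elevators, and at most $(a')^r$ ways to attach the ends. The product $\prod w_e^2$ is at most $r^{2a'-2}$. Hence $N(a-j,b+2j)\le r^{6(a-j)-5}(a-1)^r$, and
$$GW_b-\Phi_b\le r^{6a-9}(a-1)^r .$$

In (\ref{multi}) we now have $v_h\ge u_h$, so both multinomial coefficients are at least $a^b/(b+1)^{a-1}$. Therefore
$$\Phi_b^{odd}\ge a^{2b}r^{2-2a}\ge a^r r^{3-6a}.$$
Since $(a/(a-1))^r\ge e^{r/a}$, the right-hand side of (\ref{lower}) is positive when $r\ge12a^2\log r$. This holds for $r\ge100a^2\log(2a)$. \hfill$\Box$

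\section*{Appendix}

{\it Proof of Proposition~\ref{glue}.} Choose real coordinates $(x,y)$ on $\Sig_n$ such that $x$ is the projection to the base, $E=\{y=\infty\}$, and $(1/x,\,y/x^n)$ are coordinates near $x=\infty$. We may assume that $q_i=(c_i,d_i)$ with $c_i,d_i$ finite. Fix distinct real numbers $x_1,\dots,x_r$, different from the $c_i$, and put $p_j=(x_j,T^j)$, where $T>0$ is large. Fix a diagram. For an end $e$ labelled $q_i$, put $x_e=c_i$.

\smallskip
{\it The source curve.} To each bounded elevator $e$ assign parameters $\xi_e$ near $x_e$ and $\eps_e$ near $0$. To each end $e$ assign a parameter $\zeta_e$ near $x_e$. For every floor take one copy of the $x$-line $\C P^1$, called a sheet. For each bounded $e$, replace the discs $|x-x_e|<\rho$ in the sheets $e^-$ and $e^+$, with $\rho$ small and fixed, by the neck
$$uv=\eps_e,\qquad x=\xi_e+u+v,\qquad |x-x_e|<\rho .$$
Here the side where $u$ is large is glued to the sheet $e^-$, and the side where $v$ is large to $e^+$. We obtain a real holomorphic family of nodal curves of genus zero, each with a function $x$ of degree $a$. The central curve is a tree of sheets, and the curve is smooth when all $\eps_e\ne0$.

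\smallskip
{\it The function $y$.} Consider the invertible sheaf on this family whose sections are the following collections $(y_f,U_e)$. The function $U_e$ is holomorphic on the neck $e$. The function $y_f$ is meromorphic on the sheet $f$ outside the necks, with divisor at least $\sum\pm(\zeta_e)-n(\infty)$; the sum is over the ends at $f$, with the sign $+$ for downward ends. On the overlaps,
$$y_{e^-}=u^{-w_e}U_e,\qquad y_{e^+}=v^{w_e}U_e .$$
On the component $f$ of the central curve, this sheaf is generated by $\prod(x-x_e)^{\pm w_e}$, where $e$ runs over all elevators at $f$. Since the components form a tree, real multiples of these generators can be matched at the nodes. So the sheaf is trivial on the central curve. As $H^1({\cal O})=0$ there, it has a real nowhere vanishing section $(y_f,U_e)$ for all nearby values of the parameters. Fix such a section.

Put $\lambda_f=T^f/y_f(x_f)$, and set $y=\lambda_fy_f$ on the sheet $f$. Then this sheet passes through $p_f$. For $\eps_e\ne0$, the functions so defined match across the neck $e$ if and only if $\lambda_{e^-}=\eps_e^{w_e}\lambda_{e^+}$.

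\smallskip
{\it The equations.} For a bounded elevator $e$, take as unknowns the coordinates $(u_e,v_e)$ of the point to be mapped to $p_e$, and put $\eps_e=u_ev_e$, $\xi_e=x_e-u_e-v_e$. Matching across the neck and passing through $p_e$ are together equivalent to
$$u_e^{w_e}=T^{\,e^--e}\,\frac{U_e(u_e,v_e)}{y_{e^-}(x_{e^-})},\qquad
v_e^{w_e}=T^{\,e-e^+}\,\frac{y_{e^+}(x_{e^+})}{U_e(u_e,v_e)} .$$
For an end $e$ at a floor $f$, take $x_e-\zeta_e$ as the unknown. The condition that the sheet $f$ passes through $p_e$, respectively $q_i$, says that $x_e-\zeta_e$ equals $T^{-|e-f|}$, respectively $d_iT^{-f}$, times an invertible holomorphic function.

Thus the whole system has the form $s_\nu^{w_\nu}=\tau_\nu h_\nu(s)$. Here the $h_\nu$ are real holomorphic functions with $h_\nu(0)\ne0$. The real numbers $\tau_\nu$ tend to $0$ as $T\to\infty$, and they are positive for the unknowns $u_e,v_e$. For each choice of branches of the roots $h_\nu^{1/w_\nu}$, the system $s_\nu=\tau_\nu^{1/w_\nu}h_\nu(s)^{1/w_\nu}$ has a unique small solution, by the implicit function theorem. We obtain $\prod w_e^2$ marked maps $(x,y)$. Conjugation permutes them, and a map is real exactly when all the chosen branches are real.

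\smallskip
{\it These maps are distinct solutions.} The function $x$ is ramified only at the points $u^2=\eps_e$ of the necks. There $u\,\partial_u\log y=-w_e+o(1)$, so the map is an immersion. It meets $E$ transversally at $b\ge1$ points with distinct $x$-coordinates, so it is birational onto its image. The sheets in $A_i$ pass through $q_i$, while on the other sheets $|y(c_i)|$ is large. Hence the lift to $X$ has class $D_b$.

For large $T$, the branch points of $x$ determine the necks and the sheets. The marked points and the zeros and poles of $y$ then determine the diagram. The coordinates $(u_e,v_e)$ of the marked points on the necks determine the chosen branches. So all the solutions obtained are distinct, and there are $\Phi_b$ of them.

\smallskip
{\it Signs.} Consider a real solution. The function $x$ takes a real value at a non-real point only on the circles $|u|^2=\eps_e$ in the necks with $\eps_e>0$. On such a circle, parametrized by $\theta=\arg u$, the function $y$ equals a real constant times $\exp(-\sqrt{-1}\,w_e\theta)(1+o(1))$, where the error is small in the $C^1$ sense. So $\operatorname{Im}y$ has exactly $w_e-1$ zeros for $0<\theta<\pi$, all simple. The sign of the solution is therefore
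$$\prod_{e:\ \eps_e>0}(-1)^{w_e-1}.$$
If all weights are odd, the diagram gives exactly one real solution, and its sign is $+1$. If some $w_e$ is even, replace the branch chosen for $u_e$ by its negative. This changes the sign of $\eps_e$ and of no other neck parameter, so the real solutions of this diagram cancel in pairs. Hence $W(S)=\Phi_b^{odd}$. \hfill$\Box$

\end{document}
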